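\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,twoside,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Stability of Brunn-Minkowski type inequalities]{A short proof of the stability\\ of Brunn-Minkowski type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 52}
\keywords{Convex bodies, log-concave, Brunn-Minkowski, radial function}

\begin{abstract}
We give a short proof of two theorems of Colesanti, Livshyts and Marsiglietti: for a rotation invariant log-concave measure, the dimensional Brunn-Minkowski inequality holds along small perturbations of a centered ball, and the log-Brunn-Minkowski inequality holds along the even ones. The proof works with the radial function and needs no regularity of the density.
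\end{abstract}
\maketitle

\section{Introduction}

For convex bodies $K,L\subset\R^n$ and $\lambda\in[0,1]$, the Brunn-Minkowski inequality reads
$$
|\lambda K+(1-\lambda)L|^{\frac1n}\ge\lambda|K|^{\frac1n}+(1-\lambda)|L|^{\frac1n},
$$
where $|\cdot|$ is the volume; see Gardner \cite{Gar} and Schneider \cite{Sch} for its history and uses. Throughout, $n\ge2$.

A Radon measure $\gamma$ is log-concave if $\gamma(\lambda A+(1-\lambda)B)\ge\gamma(A)^\lambda\gamma(B)^{1-\lambda}$ for all compact $A,B$ and all $\lambda\in[0,1]$. Such a measure need not satisfy the \textbf{dimensional Brunn-Minkowski inequality}
\begin{equation}\label{dimBM}
\gamma(\lambda K+(1-\lambda)L)^{\frac1n}\ge\lambda\gamma(K)^{\frac1n}+(1-\lambda)\gamma(L)^{\frac1n}.
\end{equation}
Nayar and Tkocz \cite{NT} showed that \eqref{dimBM} can fail for the Gaussian measure even if $K$ and $L$ contain the origin. The following question about origin-symmetric bodies goes back, in the Gaussian case, to \cite{GZ}.

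\begin{conjecture}[Gardner, Zvavitch]\label{conjGZ}
Inequality \eqref{dimBM} holds whenever $\gamma$ is even and log-concave and $K,L$ are symmetric convex bodies.
\end{conjecture}

Eskenazis and Moschidis \cite{EM} proved this for the Gaussian measure, and Cordero-Erausquin and Rotem \cite{CR} for all rotation invariant log-concave measures.

\medskip

The second inequality that concerns us involves the geometric average of two bodies with positive support functions $h_K,h_L$:
$$
K^\lambda L^{1-\lambda}=\{x\in\R^n:\ \langle x,\xi\rangle\le h_K(\xi)^\lambda h_L(\xi)^{1-\lambda}\ \text{ for all }\xi\in\sfe\}.
$$

\begin{conjecture}[B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ}]\label{conjlog}
Symmetric convex bodies satisfy $|K^\lambda L^{1-\lambda}|\ge|K|^\lambda|L|^{1-\lambda}$.
\end{conjecture}

The planar case is in \cite{BLYZ}, and the unconditional case in \cite{CFM,Sar1}. Saroglou \cite{Sar2} showed that the conjecture passes from the volume to all even log-concave measures, and by Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ} it then implies Conjecture \ref{conjGZ}. A recent preprint of OpenAI \cite{OAI} presents a proof of Conjecture \ref{conjlog} in all dimensions, based on moment measures.

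This note gives an elementary proof of the two local results of Colesanti, Livshyts and Marsiglietti \cite{CLM}.

\begin{theorem}[The dimensional Brunn-Minkowski inequality near a ball]\label{T1}
Fix a rotation invariant log-concave measure $\gamma$ on $\R^n$, a radius $R>0$ and $\psi\in C^2(\sfe)$. Write $K_s$ for the convex body with support function $R+s\psi$. For some $a>0$,
$$
\gamma(\lambda K_{s_1}+(1-\lambda)K_{s_2})^{\frac1n}\ge\lambda\gamma(K_{s_1})^{\frac1n}+(1-\lambda)\gamma(K_{s_2})^{\frac1n}
$$
for all $s_1,s_2\in(0,a)$ and $\lambda\in[0,1]$.
\end{theorem}

\begin{theorem}[The log-Brunn-Minkowski inequality near a ball]\label{T2}
Fix $\gamma$ and $R$ as above, and an even, strictly positive $\varphi\in C^2(\sfe)$. Write $K_s$ for the convex body with support function $R\varphi^s$. For some $a>0$,
$$
\gamma(K_{s_1}^\lambda K_{s_2}^{1-\lambda})\ge\gamma(K_{s_1})^\lambda\gamma(K_{s_2})^{1-\lambda}
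$$
for all $s_1,s_2\in(0,a)$ and $\lambda\in[0,1]$.
\end{theorem}

Theorem \ref{T2} is a consequence of \cite{OAI} and \cite{Sar2}, and the even case of Theorem \ref{T1} is contained in \cite{CR}. These results do not cover Theorem \ref{T1} for general $\psi$, and we use none of them. For the volume, Theorem \ref{T2} was extended to $C^2$ neighborhoods of the ball by Kolesnikov and Milman \cite{KM2}; see also Colesanti and Livshyts \cite{CL}.

The proof in \cite{CLM} writes $\gamma(K_s)$ through the curvature matrix of $K_s$ and differentiates twice, using the Cheng-Yau lemma and an extension of it. It then appeals to \cite{CFM,Sar1,LMNZ} for constant perturbations. We integrate in polar coordinates instead. The radial function is a minimum of explicit functions of $s$, so its second derivative takes a few lines to find, and no determinant or integration by parts appears. Both theorems then follow from one estimate (Lemma \ref{key}) and the Poincar\'e inequality on the sphere.

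Several ingredients are borrowed. The reduction to one-parameter families and the use of the spherical spectrum come from \cite{CLM}, following Colesanti \cite{Col}. Expanding in polar coordinates near a ball is the method of Fuglede \cite{Fug}. The first derivative of the radial function is due to Huang, Lutwak, Yang and Zhang \cite{HLYZ}, and convexity in the logarithm of the radius is the hypothesis singled out in \cite{CR}. For smooth densities, a general second variation formula was given by Kolesnikov and Milman \cite{KM1}.

\begin{remark}
The computation in \cite{CLM} is made for a $C^2$ density and at $s=0$. This gives the conclusion on an interval when the resulting inequality is strict. Equality does occur, for instance when a ball on which the density is constant is translated. We treat the equality cases and non-smooth densities in full, since the statements include them.
\end{remark}

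Section \ref{prelim} fixes the notation, and Section \ref{infin} reduces both theorems to the sign of one quantity. Sections \ref{proof1} and \ref{proof2} contain the proofs of Theorems \ref{T1} and \ref{T2}. Two short computations are postponed to Section \ref{aux}.

\section{Preliminaries}\label{prelim}

We write $B_2^n$ for the unit ball, $\nabla$ for the spherical gradient, and $t^+=\max(t,0)$. Integrals without a differential are taken over $\sfe$ against the uniform probability measure, and $\Var\chi=\int\chi^2-(\int\chi)^2$.

The eigenvalues of the spherical Laplacian are $j(j+n-2)$, $j\ge0$, and the eigenfunctions for $j=1$ are the linear functions (see \cite{Gro}). Hence every Lipschitz function $\chi$ on $\sfe$ satisfies
\begin{equation}\label{poincare}
\int|\nabla\chi|^2\ge(n-1)\Var\chi,\qquad\text{and}\qquad
\int|\nabla\chi|^2\ge2n\Var\chi\quad\text{if $\chi$ is even.}
\end{equation}
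Equality in the first inequality forces $\chi$ to be the restriction of an affine function.

By Borell's theorem \cite{Bor}, a log-concave measure has a log-concave density on the affine hull of its support. For a nonzero rotation invariant measure this hull is $\{0\}$ or $\R^n$. Both theorems are trivial for measures carried by $\{0\}$. So let $\gamma$ have density $f(|x|)$, where $f$ is nonincreasing, log-concave and upper semicontinuous, and $0<f(0)<\infty$. Put
$$
W(t)=-\log f(e^t),\qquad w(t)=e^{nt-W(t)},\qquad G(t)=\int_{-\infty}^tw(r)\,dr.
$$
The function $W:\R\to(-\infty,\infty]$ is convex, nondecreasing and left-continuous. On $\{W<\infty\}$ let $k$ be its left derivative, which is nonnegative, nondecreasing and left-continuous. Elsewhere set $k=0$. If $W(t)$ and $k(t)$ are finite, convexity gives
\begin{equation}\label{tangent}
w(t+r)\le w(t)\,e^{(n-k(t))r}\qquad(r\in\R).
\end{equation}
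It follows that
\begin{equation}\label{oneD}
(n-k(t))\,G(t)\le w(t).
\end{equation}
Indeed, this is obvious if $k(t)\ge n$, and otherwise we integrate \eqref{tangent} over $r<0$.

If the origin is interior to a convex body $K$, its radial function is $\rho_K(\theta)=\max\{r:r\theta\in K\}$, and polar coordinates give
\begin{equation}\label{polar}
\gamma(K)=|\sfe|\int G(\log\rho_K),
\end{equation}
where $|\sfe|$ is the area of the sphere.

\section{Infinitesimal versions of the inequalities}\label{infin}

By scaling we may take $R=1$. We handle the two theorems together by means of a parameter $p$:
\begin{align*}
&p=1,\quad h_s=1+s\psi&&\text{for Theorem \ref{T1}};\\
&p=0,\quad h_s=e^{s\psi},\quad\psi=\log\varphi&&\text{for Theorem \ref{T2}}.
\end{align*}
For small $|s|$ the function $h_s$ is $C^2$-close to $1$, so it is the support function of a convex body $K_s$ (see \cite[Section 2.5]{Sch}). Set
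$$
u_s=\log\rho_{K_s},\qquad g(s)=\frac{\gamma(K_s)}{|\sfe|}=\int G(u_s).
$$
In each theorem the body on the left-hand side is $K_{\lambda s_1+(1-\lambda)s_2}$. Thus we must show that $g^{1/n}$ (if $p=1$) or $\log g$ (if $p=0$) is concave on some interval $(0,a)$.

The only geometric fact we need is the next lemma, proved in Section \ref{aux}. Dots denote derivatives in $s$.

\begin{lemma}\label{radial}
For small $|s|$, the function $u_s(\theta)$ is concave in $s$, and $u_s,\dot u_s,\ddot u_s$ exist and are continuous in $(s,\theta)$. Moreover,
$$
u_0=0,\qquad\dot u_0=\psi,\qquad\ddot u_0=-p\psi^2-|\nabla\psi|^2.
$$
\end{lemma}

Suppose first that $W(0)=\infty$ or $k(0)>n$. Then the log-concave function $w$ has its maximum at a negative point, so $G$ is concave and nondecreasing near $0$. By Lemma \ref{radial}, $g$ is concave for small $s$. Hence so are $g^{1/n}$ and $\log g$, and both theorems hold.

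From now on we assume, after multiplying $\gamma$ by a constant, that
$$
W(0)=0,\qquad\kappa:=k(0)\le n.
$$
Either $W$ is finite near $0$, or $W=\infty$ on $(0,\infty)$. In both cases $w$ and $k$ are bounded near $0$. For small $s>0$ define
$$
g_1(s)=\int w(u_s)\,\dot u_s,\qquad
g_2(s)=\int w(u_s)\left[(n-k(u_s))\,\dot u_s^2+\ddot u_s\right],
$$
$$
D(s)=g_2(s)-\Big(1-\frac pn\Big)\frac{g_1(s)^2}{g(s)}.
$$
When $f$ is smooth, $g_1$ and $g_2$ are simply $g'$ and $g''$.

\begin{lemma}\label{criterion}
If $D(s)\le0$ for all small $s>0$, then $g^{1/n}$ (if $p=1$) or $\log g$ (if $p=0$) is concave on some interval $(0,a)$.
\end{lemma}

\begin{proof}
For $t$ near $0$ and $\tau\to0$ we have
$$
G(t+\tau)\le G(t)+w(t)\Big(\tau+(n-k(t))\frac{\tau^2}2\Big)+o(\tau^2),
$$
with an error that is $O(\tau^2)$ uniformly in $t$. If $W(t)=\infty$, this holds because $G(t)=\max G$. Otherwise, integrate $w(t+r)$ from $r=0$ to $r=\tau$. For $r>0$ use \eqref{tangent}. For $r<0$ use that $w(t+r)/w(t)$ equals $1+(n-k(t))r+o(r)$ and lies between $e^{nr}$ and $e^{(n-k(t))r}$.

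Take $t=u_s$ and $\tau=u_{s+\delta}-u_s$, and integrate over the sphere. By dominated convergence,
$$
g(s+\delta)\le g(s)+g_1(s)\,\delta+g_2(s)\,\frac{\delta^2}2+o(\delta^2).
$$
Let $y=\Phi(g)$, where $\Phi(x)$ is $x^{1/n}$ or $\log x$. Since $\Phi'>0$ and $x\Phi''(x)=-(1-\frac pn)\Phi'(x)$,
$$
\limsup_{\delta\to0}\frac{y(s+\delta)+y(s-\delta)-2y(s)}{\delta^2}\le\Phi'(g(s))\,D(s)\le0.
$$
A continuous function with this property at every point is concave (Schwarz's criterion). Otherwise $y(s)-\epsilon s^2-\ell(s)$ would have an interior local minimum for some $\epsilon>0$ and some affine $\ell$, and there the upper limit would be at least $2\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof1}

If $\gamma$ is carried by $B_2^n$, it does not see the outward part of the perturbation. Accordingly, put
$$
\chi=\begin{cases}\psi&\text{if $W$ is finite near $0$,}\\ \min(\psi,0)&\text{otherwise,}\end{cases}
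\qquad m=\int\chi.
$$
If $\chi\equiv0$, then either $\psi\equiv0$, or $\gamma$ is carried by $B_2^n\subset K_s$ for $s>0$. In both cases $g$ is constant. So in this section and the next we assume $\chi\not\equiv0$. The following estimate, proved in Section \ref{aux}, serves for both theorems.

\begin{lemma}\label{key}
For $p\in\{0,1\}$,
\begin{equation}\label{main}
\limsup_{s\downarrow0}D(s)\le-\Big(\int|\nabla\chi|^2-(n-p)\Var\chi\Big)-\kappa\Big(\Var\chi+\frac pn\,m^2\Big).
\end{equation}
\end{lemma}

Let $p=1$. By \eqref{poincare}, the right-hand side of \eqref{main} is negative unless $\kappa=0$ and $\chi$ is affine. When it is negative, Lemma \ref{criterion} finishes the proof.

Suppose then that $\kappa=0$ and $\chi$ is affine. The first condition gives $W=k=0$ on $(-\infty,0]$. The second implies that $\chi\ne0$ on a dense set, so $\psi=\chi$ and $K_s$ is a ball of radius $1+sm$. Its normalized volume
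$$
v(s)=\frac1n\int e^{nu_s}=\frac{(1+sm)^n}n
$$
satisfies $v''=(1-\frac1n)(v')^2/v$. If $\psi\le0$, then $K_s\subset B_2^n$ and $g=v$, so $g^{1/n}$ is affine.

There remains the case $\psi^+\not\equiv0$. Here $W$ is finite near $0$, because $\chi=\psi$. Put $\eta=\eta(s)=\int k(u_s)\ge0$. By convexity, $0\le W(t)\le t^+k(t)$, so $\int W(u_s)=O(s\eta)$. As $W$ is nondecreasing, $w(u_s)$ and $nG(u_s)$ both equal $e^{nu_s}+O(W(u_s))$. Therefore
$$
g=v+O(s\eta),\qquad g_1=v'+O(s\eta),\qquad g_2=v''+O(s\eta)-\int k(u_s)\,w(u_s)\,\dot u_s^2.
$$
As $s\downarrow0$, both $w(u_s)\dot u_s^2$ and $(u_s/s)^2$ tend uniformly to $\psi^2$. Since $k(u_s)=0$ wherever $u_s\le0$, we obtain
$$
D(s)=o(1)\,\eta-\int k(u_s)\Big(\frac{u_s^+}s\Big)^2.
$$
The two factors in this integral are nondecreasing functions of $u_s$. By Chebyshev's inequality, the integral of their product is at least the product of their integrals. Hence
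$$
D(s)\le-\eta\Big(\int(\psi^+)^2-o(1)\Big)\le0
$$
for small $s>0$, and Lemma \ref{criterion} applies. \qed

\section{Proof of Theorem \ref{T2}}\label{proof2}

Let $p=0$. Now $\chi$ is even, so by \eqref{poincare} the right-hand side of \eqref{main} is at most $-n\Var\chi$. This is negative unless $\chi\equiv m$. In that case $m\ne0$, so $\psi\equiv m$ and $u_s\equiv sm$, and \eqref{oneD} gives
$$
D(s)=m^2\,w(sm)\Big(n-k(sm)-\frac{w(sm)}{G(sm)}\Big)\le0.
$$
Either way, Lemma \ref{criterion} applies. \qed

\section{Auxiliary results}\label{aux}

\subsection{Proof of Lemma \ref{radial}}

A point $r\theta$ belongs to $K_s$ exactly when $r\langle\theta,\xi\rangle\le h_s(\xi)$ for all $\xi\in\sfe$. Hence
\begin{equation}\label{min}
u_s(\theta)=\min_{\xi\in\sfe,\ \langle\theta,\xi\rangle>0}\big\{\log h_s(\xi)-\log\langle\theta,\xi\rangle\big\}.
\end{equation}
The expression in braces is concave in $s$, and so is the minimum. At a minimizer we have $\xi+\nabla\log h_s(\xi)=\theta/\langle\theta,\xi\rangle$, so
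$$
\theta=T_s(\xi):=\frac{\xi+\nabla\log h_s(\xi)}{|\xi+\nabla\log h_s(\xi)|}.
$$
This map is $C^1$ in $(s,\xi)$, with $T_0=\mathrm{id}$ and $\dot T_0=\nabla\psi$. For small $|s|$ it is therefore a diffeomorphism of $\sfe$. The minimizer $\xi_s=T_s^{-1}(\theta)$ is $C^1$ in $(s,\theta)$, with $\xi_0=\theta$ and $\dot\xi_0=-\nabla\psi(\theta)$. Since $\xi_s$ is a critical point, only the explicit dependence on $s$ contributes to the derivative of \eqref{min}:
$$
\dot u_s(\theta)=\frac{\dot h_s}{h_s}(\xi_s)=\frac{\psi(\xi_s)}{1+ps\,\psi(\xi_s)}.
$$
This is again $C^1$ in $(s,\theta)$. At $s=0$ its value is $\psi$ and its derivative in $s$ is $-|\nabla\psi|^2-p\psi^2$. \qed

\subsection{Proof of Lemma \ref{key}}

Let $s\downarrow0$, so that $u_s/s\to\psi$. Put $E=\sfe$ if $W$ is finite near $0$, and $E=\{\psi<0\}$ otherwise. On $E$ we have $w(u_s)\to1$ and $\liminf k(u_s)\ge\kappa$.

Off $E$, the integrands of $g_1$ and $g_2$ tend to $0$ almost everywhere. Indeed, where $\psi>0$ we have $w(u_s)=0$ for small $s$. On $\{\psi=0\}$ we have $\nabla\psi=0$ almost everywhere, and there $\dot u_s,\ddot u_s\to0$.

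All integrands are uniformly bounded, so Lemma \ref{radial} and Fatou's lemma give
$$
g(s)\to G(0),\qquad g_1(s)\to m,\qquad\limsup g_2(s)\le(n-p-\kappa)\int\chi^2-\int|\nabla\chi|^2.
$$
By \eqref{oneD}, $1/G(0)\ge n-\kappa$. Thus
$$
\limsup D(s)\le(n-p-\kappa)(\Var\chi+m^2)-\int|\nabla\chi|^2-\Big(1-\frac pn\Big)(n-\kappa)\,m^2,
$$
which is \eqref{main}. \qed

\subsection{An additional remark}

The log-concavity of $f$ was used only through the convexity of $W$. Both theorems therefore hold for every bounded nonincreasing $f$ such that $\log f(e^t)$ is concave. As observed in \cite{CR}, this class contains the Cauchy-type densities $(1+|x|^2)^{-\beta}$, $\beta>0$.

\begin{thebibliography}{99}

\bibitem{Bor} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, \emph{The log-Brunn-Minkowski inequality}, Adv. Math. 231 (2012), 1974--1997.

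\bibitem{Col} A. Colesanti, \emph{From the Brunn-Minkowski inequality to a class of Poincar\'e type inequalities}, Commun. Contemp. Math. 10 (2008), 765--772.

\bibitem{CL} A. Colesanti, G. Livshyts, \emph{A note on the quantitative local version of the log-Brunn-Minkowski inequality}, arXiv:1710.10708.

\bibitem{CLM} A. Colesanti, G. Livshyts, A. Marsiglietti, \emph{On the stability of Brunn-Minkowski type inequalities}, J. Funct. Anal. 273 (2017), 1120--1139; arXiv:1606.06586.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{CR} D. Cordero-Erausquin, L. Rotem, \emph{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, Ann. Probab. 51 (2023), 987--1003.

\bibitem{EM} A. Eskenazis, G. Moschidis, \emph{The dimensional Brunn-Minkowski inequality in Gauss space}, J. Funct. Anal. 280 (2021), 108914.

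\bibitem{Fug} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{Gar} R. J. Gardner, \emph{The Brunn-Minkowski inequality}, Bull. Amer. Math. Soc. 39 (2002), 355--405.

\bibitem{GZ} R. J. Gardner, A. Zvavitch, \emph{Gaussian Brunn-Minkowski inequalities}, Trans. Amer. Math. Soc. 362 (2010), 5333--5353.

\bibitem{Gro} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, 1996.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang, G. Zhang, \emph{Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems}, Acta Math. 216 (2016), 325--388.

\bibitem{KM1} A. V. Kolesnikov, E. Milman, \emph{Poincar\'e and Brunn-Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. 140 (2018), 1147--1185.

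\bibitem{KM2} A. V. Kolesnikov, E. Milman, \emph{Local $L^p$-Brunn-Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022), no. 1360.

\bibitem{LMNZ} G. Livshyts, A. Marsiglietti, P. Nayar, A. Zvavitch, \emph{On the Brunn-Minkowski inequality for general measures with applications to new isoperimetric-type inequalities}, Trans. Amer. Math. Soc. 369 (2017), 8725--8742.

\bibitem{NT} P. Nayar, T. Tkocz, \emph{A note on a Brunn-Minkowski inequality for the Gaussian measure}, Proc. Amer. Math. Soc. 141 (2013), 4027--4030.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn-Minkowski conjecture}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{Sar1} C. Saroglou, \emph{Remarks on the conjectured log-Brunn-Minkowski inequality}, Geom. Dedicata 177 (2015), 353--365.

\bibitem{Sar2} C. Saroglou, \emph{More on logarithmic sums of convex bodies}, Mathematika 62 (2016), 818--841.

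\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
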